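\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[An elementary bound for double-base representations]
{An elementary proof of the lower bound\\
for double-base representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The \emph{span} of an integer is the least number of terms $\pm 2^i3^j$ needed
to express it as a sum. Dimitrov and Howe proved that, for some $c>0$,
infinitely many integers $n$ have span greater than
$c\log n/(\log\log n\log\log\log n)$. Their proof quotes a theorem on small
values of the Carmichael function, which rests on estimates for the zeros of
Dirichlet $L$-functions.

We give a short self-contained proof. It uses no characters, $L$-functions, or
sieve theorems, and the only estimate for primes that it needs is Chebyshev's.
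We obtain the bound with $c=1/500$, for almost all~$n$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{$\{2,3\}$-integer} we mean a number $\pm2^i3^j$, where $i$ and $j$
are nonnegative integers. A way of writing $n$ as a sum of $r$ such numbers is
a \emph{double-base representation} of $n$ of \emph{length}~$r$, and the least
possible length is the \emph{span} $s(n)$.

Dimitrov, Jullien, and Miller~\cite{DJM} showed that
$s(n)=O(\log n/\log\log n)$. In the other direction, the main theorem of
Dimitrov and Howe~\cite[Thm.~1.1]{DH} says that there is a $c>0$ for which
\begin{equation}
\label{EQ:DH}
s(n)>\frac{c\log n}{\log\log n\log\log\log n}
\end{equation}
holds infinitely often. Our purpose is to give an elementary proof of this
theorem, in the following form.

\begin{theorem}
\label{T:growth}
If $N$ is a sufficiently large integer, then all but at most $\sqrt N$ of the
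integers $n$ with $1\le n\le N$ satisfy
\[
s(n)>\frac{\log N}{500\log\log N\log\log\log N}.
\]
In particular, \eqref{EQ:DH} holds with $c=1/500$ for infinitely many~$n$.
\end{theorem}

The summands in a representation of $n$ may be far larger than $n$, so we cannot
count representations directly. Like Dimitrov and Howe, we count them modulo an
integer $m$ for which the powers of $2$ and $3$ have a short period. The whole
difficulty lies in finding $m$, and our second theorem supplies it.

\begin{theorem}
\label{T:modulus}
For every sufficiently large integer $k$ there is a positive integer
$L\le k^{70k}$ such that the product $m$ of the primes $p$ with $p-1\mid L$
satisfies $\log m\ge 2^{k-2}$.
\end{theorem}

Up to constants, this is a result of Adleman, Pomerance, and
Rumely~\cite[Prop.~10]{APR}, which enters~\cite{DH} through the work of
Erd\H{o}s, Pomerance, and Schmutz~\cite{EPS}. The proof in~\cite{APR} needs a
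Linnik-type theorem on primes in progressions, which comes from zero-free
regions and zero-density estimates for Dirichlet $L$-functions. The recent
refinement by Fan and Pollack~\cite{FP} uses tools of the same kind.

It is this part of the proof that we simplify. We need only one integer $K$
with many prime factors such that, for each $d\mid K$, the class $1\bmod d$
contains a fair share of the primes. We try many pairwise coprime candidates
for $K$ at once. The Chinese remainder theorem makes their error terms nearly
orthogonal, and so the candidates cannot all fail.

Section~\ref{S:growth} deduces Theorem~\ref{T:growth} from
Theorem~\ref{T:modulus}. Section~\ref{S:deficient} contains the orthogonality
argument, and Section~\ref{S:modulus} applies it to prove
Theorem~\ref{T:modulus}. Throughout, $p$ denotes a prime and implied constants
are absolute. We write $\varphi$, $\mu$, $\Lambda$, and $\tau$ for the Euler,
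M\"obius, von Mangoldt, and divisor functions. We will use Chebyshev's bound
\begin{equation}
\label{EQ:Chebyshev}
\sum_{p\le y}\log p\ge \frac{3y}{5}\qquad\text{for all large $y$,}
\end{equation}
which follows from the familiar inequalities
$4^n/(2n+1)\le\binom{2n}{n}\le(2n)^{\sqrt{2n}}\prod_{p\le 2n}p$.

Several of our ingredients are borrowed. The count in Section~\ref{S:growth} is
that of~\cite{DH}; \'Ad\'am, Hajdu, and Luca~\cite{AHL} used such moduli
earlier. The averaging in Section~\ref{S:modulus} is Prachar's~\cite{Prachar},
in a form involving greatest common divisors that appears in~\cite[\S4]{FP},
and the idea of choosing $K$ to avoid exceptional moduli goes back
to~\cite{APR}. The proof of Lemma~\ref{L:primes} follows Vinogradov's method of
bilinear sums, with the decomposition due to Vaughan~\cite{Vaughan}. The closest
result to Lemma~\ref{L:deficient} is a theorem of Baker~\cite{Baker}, who
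obtains an asymptotic formula for all but a few members of a pairwise coprime
set of much larger moduli. The lemma can also be derived from Vaughan's mean
value theorem for character sums~\cite[Ch.~28]{Davenport}, whose proof uses the
large sieve; Larsen~\cite{Larsen} applies that theorem to smooth moduli in
constructing Carmichael numbers. Our contribution is the combination of coprime
candidates with a direct proof that needs none of this machinery.

Two other papers give bounds that resemble Theorem~\ref{T:growth}. Krenn,
Suppakitpaisarn, and Wagner~\cite{KSW} obtain a lower bound of order
$\log n/\log\log n$ by a simple count, but they require the summands to be
positive or the exponents to be $O(\log n)$, so their bound does not apply
to~$s(n)$. Hajdu and Tijdeman~\cite{HT} allow arbitrary signed summands. Their
effective bounds again rest on~\cite{EPS}, and their argument using the Subspace
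Theorem has a threshold that depends on the length of the representation.

\section{Proof of Theorem~\ref{T:growth}}
\label{S:growth}

Let $k$ be the least integer with $2^{k-2}\ge\log N$, and take $L$ and $m$ from
Theorem~\ref{T:modulus}. Then $m\ge N$, so the integers $1,\ldots,N$ are
distinct modulo~$m$.

For all integers $b$ and all $i\ge1$, Fermat's little theorem gives
$b^{i+L}\equiv b^i$ modulo each prime factor of $m$, and hence modulo~$m$.
Every $\{2,3\}$-integer is therefore congruent to some $\pm2^i3^j$ with
$0\le i,j\le L$. Together with $0$, these numbers occupy at most
\[
2(L+1)^2+1\le k^{150k}
\]
classes modulo~$m$. Put $r=\log N/(300k\log k)$. An integer of span at most $r$
is a sum of $\lfloor r\rfloor$ terms, each of which is $0$ or a
$\{2,3\}$-integer. Such sums occupy at most $k^{150kr}=\sqrt N$ classes, so at
most $\sqrt N$ of the integers $1,\ldots,N$ have span at most~$r$. The first
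statement of the theorem follows, because $300/\log 2<500$ and
\[
k\log k\sim\frac{\log\log N\log\log\log N}{\log 2}\qquad\text{as $N\to\infty$.}
\]

The right side of~\eqref{EQ:DH} is increasing for large $n$. Thus \eqref{EQ:DH}
holds with $c=1/500$ for at least $N/2-\sqrt N$ integers in $(N/2,N]$, which
gives the second statement.\qed

\section{Deficient moduli}
\label{S:deficient}

Let $Q$ be a sufficiently large integer, and set
\[
x=Q^6,\qquad \ell=\log x,\qquad
\theta(d,a)=\sum_{\substack{p\le x\\ p\equiv a\bmod d}}\log p.
\]
We call a positive integer $d\le Q$ \emph{deficient} if
$\varphi(d)\theta(d,1)<x/4$. By~\eqref{EQ:Chebyshev}, the integer $1$ is not
deficient. We will show that a set of pairwise coprime deficient integers must
be small.

For $d\le Q$, a \emph{test function} with modulus $d$ is a function
$f=\varphi(d)(\one_A-\one_B)$ on the integers, where $\one_A$ and $\one_B$ are
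the indicator functions of reduced residue classes $A$ and $B$ modulo~$d$. We
allow $A=B$. For every positive integer $v$, the function $n\mapsto f(vn)$ is
again a test function with modulus~$d$: if $v$ is coprime to $d$, the classes
become $v^{-1}A$ and $v^{-1}B$, and otherwise the function is zero. We use this
fact below without comment.

\begin{lemma}
\label{L:test}
Let $f$ be a test function, let $I$ be a finite interval of integers, and let
$w\colon I\to[0,W]$ be nondecreasing. Then
\begin{enumerate}
\item $\bigl|\sum_{n\in I}w(n)f(n)\bigr|\le QW$\textup{;}
\item $\bigl|\sum_{n\in I}w(n)f(n)g(n)\bigr|\le 2Q^2W$ for every test function
      $g$ whose modulus is coprime to that of~$f$\textup{;}
\item $\sum_{1\le n\le y}|f(n)|\le 4y$ for every $y\ge Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The members of two distinct classes with the same modulus alternate, and an
alternating sum of a monotone sequence in $[0,W]$ has absolute value at
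most~$W$. This proves~(1). For~(2), let $A,B$ be the classes of $f$ and let
$C,D$ be those of~$g$. Then
\[
(\one_A-\one_B)(\one_C-\one_D)
=(\one_{A\cap C}-\one_{A\cap D})-(\one_{B\cap C}-\one_{B\cap D}).
\]
By the Chinese remainder theorem, each intersection is a single class modulo the
product of the two moduli, so the same argument applies to both differences on
the right. For~(3), note that a class modulo $d\le Q$ has at most
$y/d+1\le 2y/d$ members in $[1,y]$.
\end{proof}

\begin{lemma}
\label{L:primes}
If $f_1,\ldots,f_J$ are test functions with distinct, pairwise coprime moduli,
then
\[
\sum_{j=1}^J\ \sum_{Q<v\le x}\Lambda(v)f_j(v)=O\bigl(\sqrt J\,x\ell^{7/2}\bigr).
\]
\end{lemma}

\begin{proof}
The moduli are distinct, so $J\le Q$. For every positive integer $u$, put
\[
G_j(u)=\sum_{Q<v\le x/u}\Lambda(v)f_j(uv)
\quad\text{and}\quad
G(u)=\sum_{j=1}^J G_j(u).
\]
These sums are empty unless $x/u>Q$. We must bound $G(1)$. We will show that $G$
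has a small sum over the multiples of any integer and a small mean square for
large $u$, and then recover $G(1)$ by M\"obius inversion.

First let $e$ be a positive integer. Since $\sum_{v\mid n}\Lambda(v)=\log n$, we
have
\[
\sum_{h\ge1}G_j(eh)=\sum_{n\le x/e}f_j(en)\log n
-\sum_{v\le Q}\Lambda(v)\sum_{h\le x/(ev)}f_j(evh).
\]
By Lemma~\ref{L:test}(1), the right side has absolute value at most
$Q\ell+Q^2\ell$. Summing over $j$ gives
\begin{equation}
\label{EQ:multiples}
\sum_{h\ge1}G(eh)=O(Q^3\ell).
\end{equation}

Next we claim that
\begin{equation}
\label{EQ:square}
\sum_{Q^3<u\le x}uG(u)^2=O(Jx^2\ell^3).
\end{equation}
Expand $G^2$ as $\sum_{i,j}G_iG_j$. Lemma~\ref{L:test}(3) gives
$|G_j(u)|\le4x\ell/u$, so each of the $J$ terms with $i=j$ contributes at most
$16x^2\ell^2\sum_{u\le x}1/u=O(x^2\ell^3)$. A term with $i\ne j$ contributes
\[
\sum_{Q<v\le Q^3}\ \sum_{Q<v'\le Q^3}\Lambda(v)\Lambda(v')
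\sum_{Q^3<u\le x/\max(v,v')}u\,f_i(vu)f_j(v'u).
\]
By Lemma~\ref{L:test}(2) with $w(u)=u$, the innermost sum has absolute value at
most $2Q^2x/v$. The contribution is therefore
$O(Q^5x\ell^3)=O(x^2\ell^3/Q)$. There are at most $J^2\le JQ$ such terms, and
\eqref{EQ:square} follows.

Finally, let $\beta(u)$ be the sum of $\mu(e)$ over the divisors $e\le Q^3$
of~$u$. Then $\beta(1)=1$, and $\beta(u)=0$ for $1<u\le Q^3$. Hence
\begin{equation}
\label{EQ:inversion}
G(1)+\sum_{Q^3<u\le x}\beta(u)G(u)
=\sum_{e\le Q^3}\mu(e)\sum_{h\ge1}G(eh)=O(x\ell),
\end{equation}
by~\eqref{EQ:multiples}. Since $|\beta(u)|\le\tau(u)$ and
$\tau(ab)\le\tau(a)\tau(b)$, we also have
\[
\sum_{u\le x}\frac{\beta(u)^2}{u}
\le\sum_{ab\le x}\frac{\tau(ab)}{ab}
\le\Bigl(\sum_{a\le x}\frac{\tau(a)}{a}\Bigr)^2
\le\Bigl(\sum_{a\le x}\frac1a\Bigr)^4=O(\ell^4).
\]
By this bound, \eqref{EQ:square}, and the Cauchy--Schwarz inequality, the sum on
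the left of~\eqref{EQ:inversion} is $O(\sqrt J\,x\ell^{7/2})$. The same is
therefore true of~$G(1)$.
\end{proof}

\begin{lemma}
\label{L:deficient}
A set of pairwise coprime deficient integers has $O(\ell^7)$ elements.
\end{lemma}

\begin{proof}
Let $d_1,\ldots,d_J$ be the elements. By~\eqref{EQ:Chebyshev}, the sum of
$\theta(d_j,a)$ over the reduced classes $a$ modulo $d_j$ is at least
$3x/5-\log d_j\ge x/2$. Some reduced class $a_j$ therefore satisfies
$\varphi(d_j)\theta(d_j,a_j)\ge x/2$. Let $f_j$ be the test function with
$A=a_j\bmod d_j$ and $B=1\bmod d_j$. Since $d_j$ is deficient,
\[
\sum_{p\le x}f_j(p)\log p\ge\frac x2-\frac x4=\frac x4.
\]
Removing the primes up to $Q$ and inserting the higher prime powers in $(Q,x]$
changes this sum by at most $Q(Q+\sqrt x\,)\ell=o(x)$, so
\[
\sum_{Q<v\le x}\Lambda(v)f_j(v)\ge\frac x5.
\]
Lemma~\ref{L:primes} now gives $Jx/5=O(\sqrt J\,x\ell^{7/2})$, and so
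$J=O(\ell^7)$.
\end{proof}

\section{Proof of Theorem~\ref{T:modulus}}
\label{S:modulus}

We apply Section~\ref{S:deficient} with $Q=k^{10k}$, so that $\ell=60k\log k$.
By~\eqref{EQ:Chebyshev} there are at least $k^9$ primes up to~$k^{10}$. From
them we form $k^8$ disjoint sets of $k$ primes each. The products of these sets
are pairwise coprime and at most~$Q$. If every product had a deficient divisor,
we would obtain $k^8$ pairwise coprime deficient integers, which are distinct
because $1$ is not deficient. For large $k$ this contradicts
Lemma~\ref{L:deficient}. So one of the products, say $K$, has no deficient
divisor.

The integer $K$ has $2^k$ divisors, and $\sum_{d\mid g}\varphi(d)=g$ for
every positive integer~$g$. Therefore
\[
\sum_{p\le x}\gcd(p-1,K)\log p=\sum_{d\mid K}\varphi(d)\theta(d,1)\ge2^{k-2}x.
\]
If $p\le x$ and $g=\gcd(p-1,K)$, then the $g$ integers $t=i(p-1)/g$ with
$1\le i\le g$ lie in $[1,x]$ and satisfy $p-1\mid Kt$. It follows that
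\[
\sum_{t=1}^{x}\ \sum_{p-1\mid Kt}\log p
\ge\sum_{p\le x}\gcd(p-1,K)\log p\ge2^{k-2}x.
\]
For some $t\le x$, then, the inner sum on the left is at least $2^{k-2}$. We
take $L=Kt$, which is at most $Q^7=k^{70k}$.\qed

\end{document}
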